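\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Exact independent set stability\\ for tensor powers of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_t^n$ be the $n$th tensor power of the clique on $t$ vertices. For an
independent set $I$ of density $\frac1t(1-\epsilon)$, let $\delta(I)$ be the
least density of $I\setminus J$ over all maximum independent sets $J$.
Brakensiek (2017) proved that
$\delta(I)\le 4\epsilon^{\log t/\log(t/(t-1))}$ whenever
$\epsilon<1-\frac3t+\frac2{t^2}$.

For every $t\ge5$ we remove the restriction on $\epsilon$ and find the best
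possible bound exactly, in every dimension $n\ge3$. The main step is to show
that every independent set, whatever its density, satisfies
$\delta(I)\le\frac{t-1}{t^3}$. The two-out-of-three set attains this value.
For $t=4$ we obtain the exact bound for $\epsilon<\frac9{16}$, where the
earlier range was $\epsilon<\frac38$. For $t=3$ we obtain it in the earlier
range, and the unrestricted statement is false.

The proof adapts a recent argument of Zhang (2026) for Kneser graphs to a
family of product spaces whose alphabets shrink as their bias grows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vertex isoperimetry}

The graph $K_t^n$ has vertex set $[t]^n$, and two vertices are adjacent when
they differ in every coordinate. Write $\mu(S)=|S|/t^n$, and let $\partial S$
be the set of all vertices, inside or outside $S$, with a neighbor in $S$. For
fixed $t\ge3$, the isoperimetric profile is
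\[
\Phi_n(\nu):=\min\{\mu(\partial S): S\subseteq[t]^n,\ \mu(S)\ge\nu\}.
\]
This function is known. Brakensiek \cite{Bra17} found its limit as
$n\to\infty$. Building on his proof, Alon and Defant
\cite[Theorem 1.4]{AD20} showed that
\begin{equation}\label{eq:profile}
\Phi_n(\nu)=
\begin{cases}
\frac{t-1}{t}\,\Phi_{n-1}(t\nu) & \nu\le 1/t,\\[2pt]
\frac{t-1}{t}+\frac1t\,\Phi_{n-1}\!\left(\frac{t\nu-1}{t-1}\right) & \nu>1/t,
\end{cases}
\end{equation}
where $\Phi_0(0)=0$ and $\Phi_0(\nu)=1$ for $\nu>0$.

\subsection{Independent set stability}

The maximum independent sets of $K_t^n$ are the \emph{dictators}
$\{x:x_i=a\}$, which have density $1/t$ \cite{GL74}. For an independent set
$I$, put
\[
\delta(I):=\min\{\mu(I\setminus J): J\text{ is a dictator}\}.
\]
The stability problem asks for the value of
\[
D_{t,n}(\epsilon):=\max\Big\{\delta(I): I\subseteq[t]^n\text{ is independent},\
\mu(I)\ge\frac{1-\epsilon}{t}\Big\},\qquad 0\le\epsilon\le1 .
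\]
Bounds linear in $\epsilon$ were given in \cite{ADFS04,GH08}. The following
theorem has the right exponent as $\epsilon\to0$.

\begin{thm}[\cite{Bra17}]\label{thm:bra}
If $t\ge3$ and $\epsilon<\epsilon_t:=1-\frac3t+\frac2{t^2}$, then
$D_{t,n}(\epsilon)\le4\epsilon^{\log t/\log(t/(t-1))}$.
\end{thm}

The threshold $\epsilon_t$ comes from the two-out-of-three set
\[
M=\{x\in[t]^n:\text{at least two of }x_1,x_2,x_3\text{ equal }1\},
\qquad \mu(M)=\frac{3t-2}{t^3},\quad \delta(M)=\frac{t-1}{t^3}.
\]
Theorem~\ref{thm:bra} says nothing about sets of density at most $\mu(M)$. We
show that when $t\ge5$, none of them is farther from a dictator than $M$ is.

\begin{thm}\label{thm:main}
For all $t\ge5$ and $n\ge1$, every independent set $I$ of $K_t^n$ satisfies
\begin{equation}\label{eq:main}
\delta(I)\le\frac{t-1}{t^3}.
\end{equation}
The same holds for $t=4$ if $\mu(I)>7/64$.
\end{thm}

Together with \eqref{eq:profile}, this solves the stability problem for
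$t\ge5$.

\begin{thm}\label{thm:exact}
Let $n\ge3$ and $0\le\epsilon\le1$. Suppose that $t\ge5$, or that $t=4$ and
$\epsilon<9/16$, or that $t=3$ and $\epsilon<2/9$. Then
\[
D_{t,n}(\epsilon)=\max\left\{\delta\in t^{-n}\mathbb Z\ :\
0\le\delta\le\frac{t-1}{t^3},\quad
\Phi_{n-1}\Big(\frac{t\delta}{t-1}\Big)-t\delta\le\epsilon\right\}.
\]
In particular, $D_{t,n}(\epsilon)=\frac{t-1}{t^3}$ for all $t\ge5$ and all
$\epsilon\ge\epsilon_t$.
\end{thm}

For each $t$, this range of $\epsilon$ contains that of
Theorem~\ref{thm:bra}. The isoperimetric constraint in the formula is
essentially in \cite{Bra17}. It does not exclude large values of $\delta$, and
excluding them is the main work of this paper.

\begin{rem}
For $t=3$, an example of Huang \cite{Hua19} violates \eqref{eq:main}. So $t=4$
is the only value for which we do not decide whether \eqref{eq:main} holds at
all densities. For $t=4$ and $\mu(I)\le7/64$ we can prove only
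$\delta(I)\le4/64$, in place of $3/64$. See Appendix~\ref{app:small}.
\end{rem}

\subsubsection{Related work}

Alon and Defant \cite{AD20} extended Theorem~\ref{thm:bra} to products of
balanced complete multipartite graphs, with the same form of bound and a
smaller range of $\epsilon$.

For intersecting families of $k$-subsets of $[N]$, the analogue of $\delta$ is
called \emph{diversity}. Its trade-off with size was studied in
\cite{Fra87,KZ18,EKL19,FK21}, and Kupavskii \cite{Kup18b} determined it
exactly for large families. The analogue of \eqref{eq:main} is the bound
$\binom{N-3}{k-2}$ on the diversity. Kupavskii \cite{Kup18a} proved it for
$N>Ck$, and Frankl and Wang \cite{FW24} for $N>36k$. The best result is due to
Zhang \cite{Zha26}, who proved it for $N\ge\max(4k,6000)$. For permutations,
see \cite{WX25,IK26}.

The natural reduction from $K_t^n$ to set systems loses a factor of
$\frac{t}{t-1}$, so these results give only $\delta(I)\le1/t^2$. We do,
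however, take our strategy from \cite{Zha26}. Zhang follows a family and its
sections through their upper shadows, and shows that large diversity forces
them to grow too fast. Lemmas~\ref{lem:pair}, \ref{lem:growth}
and~\ref{lem:compare} below extend the corresponding steps of that proof, the
first of which builds on work of Frankl, Kupavskii and Wang.

The obstacle in $K_t^n$ is that there is no room to grow: the $t$ values of a
coordinate are mutually exclusive and already have total probability one. We
make room by shrinking the alphabets one letter at a time
(Lemma~\ref{lem:reduce}). This is affordable only if the set is dense enough,
which we ensure with a second moment inequality (Lemma~\ref{lem:moment}).

\subsection{Paper organization}

Section~\ref{sec:words} introduces partial words and contains the
combinatorial lemmas. Section~\ref{sec:spectral} contains the spectral ones.
Theorems~\ref{thm:main} and~\ref{thm:exact} are proved in
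Section~\ref{sec:stab}. Appendix~\ref{app:ineq} verifies six polynomial
inequalities, and Appendix~\ref{app:small} discusses $t=3$ and $t=4$.

\section{Partial words}\label{sec:words}

Let $\Sigma_1,\dots,\Sigma_n$ be disjoint nonempty finite sets of
\emph{letters}, and let $\Omega=\prod_i(\Sigma_i\cup\{*\})$. The \emph{width}
of $\Omega$, and of any family in it, is $\max_i|\Sigma_i|$. Families
$A,B\subseteq\Omega$ \emph{cross-intersect} if every word of $A$ shares a
letter with every word of $B$. A family is \emph{intersecting} if it
cross-intersects itself. It is \emph{increasing} if it is closed under
replacing a $*$ by a letter. Taking increasing closures preserves
cross-intersection.

Let $0<p<1/2$, with $p|\Sigma_i|\le1$ for all $i$. The product measure
$\mu=\mu_p$ gives each letter probability $p$, and gives $*$ the remaining
probability. We always write
\[
q=1-p,\qquad\lambda=\frac pq,\qquad\eta=\frac{\log p}{\log q},\qquad
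\tau=3p^2-2p^3=p-pq(1-2p).
\]
In conditional probabilities, $\ell$ is the event that the letter $\ell$
occurs, and $\bar\ell$ is its complement. Define
\[
z_\ell(F):=\mu(F\mid\bar\ell),\qquad z(F):=\min_\ell z_\ell(F).
\]
An independent set $I$ of $K_t^n$ is an increasing intersecting family of
width $t$ in which $*$ never appears. At $p=1/t$ we have $\delta(I)=qz(I)$,
so \eqref{eq:main} says that $z(I)\le p^2$.

A \emph{fiber} of $F$ is the family on the remaining coordinates obtained by
assigning states to some coordinates. It is defined even if those states have
probability zero. If $A$ and $B$ cross-intersect, then so do their fibers over
two assignments to the same coordinates that share no letter.

\subsection{Relabelings}

Fix a coordinate $i$. For a word $y$ on the other coordinates, the \emph{line}
of $F$ at $y$ is $\{s:(s,y)\in F\}$. For $a\in\Sigma_i$, let $Y_a$ be the set
of $y$ whose line is $\{a\}$. Let $Y_*$ be the set of all other $y$ whose line
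is nonempty. Now replace coordinate $i$ by one or more new coordinates, and
choose a map $\phi$ from $\Sigma_i$ to the new letters. The \emph{relabeling}
of $F$ is
\[
F':=\{(s,y): y\in Y_*,\text{ or }y\in Y_a\text{ and }\phi(a)\text{ occurs in }s
\text{ for some }a\}.
\]

\begin{claim}\label{claim:relabel}
Relabeling with a common map $\phi$ preserves cross-intersection. For each
$y$, the probability of the line at $y$ does not decrease.
\end{claim}

\begin{proof}
Let $A,B$ cross-intersect, and let $(s,y)\in A'$ and $(s',y')\in B'$. If $y$
and $y'$ share no letter, then the original lines at $y$ and $y'$ are nonempty
and cross-intersect. So both equal $\{a\}$ for one letter $a$, and $\phi(a)$
occurs in $s$ and in $s'$. For the second assertion, lines in $Y_a$ keep
probability $p$ and lines in $Y_*$ get probability $1$.
\end{proof}

For example, we may give each letter a coordinate of its own, treating the
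coordinates in turn, and then take the increasing closure. Call the resulting
family $F^\circ$. It has width one, so it is an ordinary set system. When the
coordinate of $a$ is treated, the new value of $z_a$ is
$\mu(Y_*)+p\sum_{b\ne a}\mu(Y_b)$, which is at least $q$ times the old value.
No other step decreases $z_a$. Thus
\begin{equation}\label{eq:split}
\mu(F^\circ)\ge\mu(F),\qquad z_\ell(F^\circ)\ge qz_\ell(F)\quad\text{for all }\ell.
\end{equation}
The next lemma removes just one letter from a coordinate, at a smaller cost.

\begin{lem}\label{lem:reduce}
Let $k\ge3$, $p=1/k$ and $|\Sigma_i|=k$. Every family $F$ has a relabeling
$F'$ at $i$, whose new coordinates have fewer than $k$ letters each, and a set
of \emph{affected} letters such that the following hold.
\begin{enumerate}
\item[(a)] Each affected letter $\ell$ has $z_\ell(F')\ge q\mu(F')$.
\item[(b)] All other letters are letters of the original space. If an event
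$\mathcal A$ prescribes the presence or absence of some of them, from distinct
coordinates, then $\mu(F'\mid\mathcal A)\ge\mu(F\mid\mathcal A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Order the letters $a_1,\dots,a_k$ so that the numbers $y_j=\mu(Y_{a_j})$ are
nonincreasing. Put $y_*=\mu(Y_*)$ and $S=y_1+\dots+y_k$. Any relabeling has
measure $y_*+pS$, so for (a) it suffices to show $z_\ell(F')\ge y_*+pqS$.

Suppose first that $y_{k-1}+y_k\le(1-q^2)S$. Delete the letter $a_k$, let
$\phi(a_k)=a_{k-1}$, and let $\phi$ fix the other letters. Only $a_{k-1}$ is
affected, and
\[
z_{a_{k-1}}(F')=y_*+\lambda(S-y_{k-1}-y_k)\ge y_*+pqS .
\]
For $j\le k-2$, the probability of a one-letter line given $a_j$, or given
$\bar a_j$, is unchanged. With Claim~\ref{claim:relabel}, this proves (b).

Otherwise $y_{k-1}+y_k>\frac{2k-1}{k^2}S$. Move $a_k$ to a coordinate of its
own, let $\phi$ be the identity, and declare $a_1,\dots,a_k$ affected. Then
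(b) follows from Claim~\ref{claim:relabel}. We have
$z_{a_k}(F')=y_*+p(S-y_k)\ge y_*+pqS$. For $j<k$,
\begin{align*}
z_{a_j}(F')-y_*&\ge(k-2)\lambda y_{k-1}+py_k
\ge\big((k-2)\lambda+p\big)\frac{y_{k-1}+y_k}{2}\\
&\ge\frac{(k^2-k-1)(2k-1)}{2k^3(k-1)}\,S\ge\frac{k-1}{k^2}\,S=pqS .
\end{align*}
The last inequality holds because $k^2-3k+1\ge0$.
\end{proof}

Let $F$ be intersecting of width at most $k$. Apply Lemma~\ref{lem:reduce} to
each coordinate with $k$ letters, and take the increasing closure. We call this
\emph{narrowing $F$ at $p=1/k$}. It produces an increasing intersecting family
$G$ of width at most $k-1$ such that, at $p=1/k$,
\begin{equation}\label{eq:narrow}
\mu(G)\ge\mu(F),\qquad z(G)\ge\min\{z(F),\,q\mu(F)\}.
\end{equation}

\subsection{Cross-intersecting families}

We need the following special case of a theorem of Frankl and Kupavskii.

\begin{thm}[{\cite[Theorem 3]{FK21}}]\label{thm:FK}
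Let $k\ge3$ and $N>2k$. If $\mathcal A,\mathcal B\subseteq\binom{[N]}k$
cross-intersect and each has more than
$\binom{N-1}{k-1}-\binom{N-4}{k-1}+\binom{N-4}{k-3}$ members, then some point
is avoided by fewer than $\binom{N-4}{k-3}$ members of each family.
\end{thm}

\begin{lem}\label{lem:cross}
Let $A,B\subseteq\Omega$ cross-intersect.
\begin{enumerate}
\item[(a)] We have $\mu(B)\le(1-\mu(A))^\eta$.
\item[(b)] If $\mu(A),\mu(B)>\tau$, then there is a letter $\ell$ such that
$z_\ell(C)<p^3$ for every family $C$ that cross-intersects $A$ or $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The complement of a $\mu_p$-random set is $\mu_q$-random, so
$\mu_q(B^\circ)\le1-\mu_p(A^\circ)$. Every increasing set system satisfies
$\mu_{q^\eta}\le(\mu_q)^\eta$ \cite[Theorem 2.38]{Gri99}. Since $q^\eta=p$,
the assertion follows from \eqref{eq:split}.

(b) Regard the letters as points of $[N]$, where $N\to\infty$, and let
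$k=\lfloor pN\rfloor$. Apply Theorem~\ref{thm:FK} to the families of $k$-sets
whose trace on the letters lies in $A^\circ$ and in $B^\circ$, respectively.
After division by $\binom Nk$, the two bounds in that theorem tend to $\tau$
and $p^3q$. For large $N$ the point it provides is a letter, because
$q\tau>p^3q$. So some letter $\ell$ has
$z_\ell(A^\circ),z_\ell(B^\circ)\le p^3$. By \eqref{eq:split},
$qz_\ell(A),qz_\ell(B)\le p^3$.

Let $\alpha=1-\mu(A\mid\ell)$, and assume by symmetry that
$\alpha\ge1-\mu(B\mid\ell)$. The inequality $\mu(A)>\tau$ reads
\[
p\alpha-qz_\ell(A)<pq(1-2p).
\]
Hence $\alpha<q(1-2p)+p^2<q^2$. Part (a), applied to fibers, gives
$z_\ell(C)\le\alpha^\eta$ for every $C$ as in the statement. Taking $C=A$, we
get $p\alpha-q\alpha^\eta<pq(1-2p)$. The left side is concave in $\alpha$ and
equals the right side at $\alpha=q^3$ and at $\alpha=q^2$. Therefore
$\alpha<q^3$, and $\alpha^\eta<p^3$.
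\end{proof}

\subsection{Pairs of letters}

Three letters $\ell_1,\ell_2,\ell_3$ in distinct coordinates divide $\Omega$
into eight cells, according to which of them occur. Say that $F$ is \emph{near
a majority} at $p$ if the letters can be chosen so that $F$ has conditional
measure at most $1/64$ in each of the four cells where at most one of them
occurs. This property passes to subfamilies. For increasing $F$ it also passes
to smaller values of $p$, because within a cell the probability of each free
letter is $p$ or $\lambda$, and both increase with $p$.

\begin{lem}\label{lem:pair}
Let $F$ be intersecting with $z(F)>p^3(4-3p)$. Suppose that two distinct
letters satisfy
\[
\mu(F\mid\ell_1,\bar\ell_2)>\tau\quad\text{and}\quad
\mu(F\mid\bar\ell_1,\ell_2)>\tau .
\]
Then $z(F)\le p^2$. If $p\le1/4$, then moreover $F$ is near a majority.
\end{lem}

\begin{proof}
Suppose that $\ell_1,\ell_2$ lie in one coordinate. Their two fibers
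cross-intersect, and every fiber over this coordinate cross-intersects one of
them. Lemma~\ref{lem:cross}(b) then gives $z(F)<p^3$, a contradiction.

So let $\ell_1,\ell_2$ lie in coordinates $1,2$. Let $A$ be the union of the
fibers over $(\ell_1,s)$ with $s\ne\ell_2$, and let $B$ be the union of the
fibers over $(s,\ell_2)$ with $s\neq\ell_1$. These cross-intersect and have
measure greater than $\tau$. Hence some letter $\ell_3$, say in coordinate
$3$, has $z_{\ell_3}(A),z_{\ell_3}(B)<p^3$. From now on, fibers are taken over
the first three coordinates.

Let $g_0$, $g_i$ and $1-e_i$ be the conditional measures of $F$ in the cells
where, respectively, none of the three letters occurs, only $\ell_i$ occurs,
and only $\ell_i$ is missing. For $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{eq:cells}
z_{\ell_i}(F)/p^2=1-e_i+(g_j+g_k)/\lambda+g_0/\lambda^2 .
\end{equation}
The hypothesis on $\ell_1,\ell_2$ says that
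\begin{equation}\label{eq:hyp}
pe_2-qg_1<pq(1-2p),\qquad pe_1-qg_2<pq(1-2p).
\end{equation}
Since $g_1,g_2<p^3$, it follows that $e_1,e_2<q^3$.

\emph{Bounds on the $g_i$.} In the cell where only $\ell_i$ is missing, choose
a fiber of largest measure. Let this measure be $1-\sigma_i$, and let $s_i$ be
its state in coordinate $i$. Define $\Delta_i\ge0$ by
$e_i=\sigma_i+(1-\lambda)\Delta_i$. Lemma~\ref{lem:cross}(a) gives
$g_i\le\sigma_i^\eta$. By convexity,
\begin{equation}\label{eq:gi}
g_i\le\sigma_i^\eta\le\lambda^3\sigma_i<p^3\qquad\text{whenever }\sigma_i<q^3 .
\end{equation}
This applies to $i=1,2$. Put $\sigma=(\sigma_1+\sigma_2)/2$ and
$\Delta=(\Delta_1+\Delta_2)/2$. Averaging \eqref{eq:hyp}, using \eqref{eq:gi},
and dividing by $p(1-\lambda)$, we obtain
\begin{equation}\label{eq:xi}
\xi:=\sigma/q+\Delta<q^2 .
\end{equation}
So $(\sigma,\Delta)$ lies in the triangle with vertices $(0,0)$, $(q^3,0)$ and
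$(0,q^2)$. On this triangle
$(\sigma+\Delta)^\eta\le\lambda^3\sigma+\lambda^2\Delta$, because the left
side is convex and equality holds at the vertices.

Now consider a fiber in the cell where none of the three letters occurs, and
let $i\in\{1,2\}$. By Lemma~\ref{lem:cross}(a), its measure is at most
$\sigma_i^\eta$, unless $s_i$ is a letter and the fiber has state $s_i$ in
coordinate $i$. This exception has conditional probability $\lambda$ or $0$,
independently for $i=1,2$. In the exceptional case the measure is still at most
$(\sigma_i+\Delta_i)^\eta$. Indeed, in the cell where only $\ell_i$ is missing,
the fibers with states other than $s_i$ have average measure
$1-\sigma_i-\Delta_i$, and our fiber cross-intersects all of them. Using the
smaller of the bounds for $i=1$ and $i=2$, we get
\begin{equation}\label{eq:g0}
g_0\le(1-\lambda^2)\frac{\sigma_1^\eta+\sigma_2^\eta}{2}
+\lambda^2(\sigma+\Delta)^\eta\le\lambda^3\sigma+\lambda^4\Delta .
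\end{equation}

\emph{Bounds on $z(F)$.} Let $v=z(F)/p^2-1$, so that $v>p(4-3p)-1$. We use
\eqref{eq:cells} first for $i=3$, and then averaged over $i=1,2$:
\begin{align}
v&\le-\sigma_3+(\lambda+2\lambda^2)\sigma+\lambda^2\Delta,\label{eq:v1}\\
v&\le g_3/\lambda+(\lambda^2+\lambda-1)(\sigma+\Delta).\label{eq:v2}
\end{align}
On the triangle, \eqref{eq:v1} gives $v\le-\sigma_3+p-p^3$. Hence
$\sigma_3<q^3$, and \eqref{eq:gi} holds for $i=3$ as well. Adding $\lambda^2$
times \eqref{eq:v1} to \eqref{eq:v2} now gives
\[
(1+\lambda^2)v\le(2\lambda^4+\lambda^3+\lambda^2+\lambda-1)\sigma
+(\lambda^4+\lambda^2+\lambda-1)\Delta\le(1+\lambda^2)(2\lambda-1)\xi .
\]
The two sides of the second inequality differ by
$\lambda(1-\lambda)(1-\lambda+\lambda^2)\Delta$. If $2\lambda>1$, then
\eqref{eq:xi} gives $v<(2\lambda-1)q^2=p(4-3p)-1$, which is false. So
$2\lambda\le1$ and $v\le0$, as required.

Finally, if $p\le1/4$, then $\lambda\le q$, and \eqref{eq:g0} gives
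$g_0\le\lambda^3q\xi<p^3$. Thus $g_0,g_1,g_2,g_3<p^3\le1/64$.
\end{proof}

\section{Spectral inequalities}\label{sec:spectral}

For $f\in L^2(\Omega,\mu)$, let $W_k(f)$ be the squared norm of the degree $k$
part of its orthogonal (Efron--Stein) decomposition. For a letter
$m\in\Sigma_i$, let $N_m(f)$ be the mean of $f$ with coordinate $i$ set to
$m$, minus its mean with coordinate $i$ set to $*$. The degree one part of $f$
is $\sum_mN_m(f)(\mathbf 1_m-p)$, so
\begin{equation}\label{eq:W1}
W_1(f)=p\sum_mN_m(f)\big(\E[f\mid m]-\E f\big).
\end{equation}

Let $f=\mathbf 1_F$, and let primes denote derivatives in $p$. If $F$ is
increasing, then $N_m(f)\ge0$ and $\mu(F)'=\sum_mN_m(f)$. A line is then either
full or a set of $j$ letters, and in the latter case its variance is
$jp(1-jp)\le jpq$. Therefore
\begin{equation}\label{eq:russo}
\sum_kkW_k(f)=\sum_i\E\Var_if\le pq\sum_mN_m(f).
\end{equation}
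On one coordinate, the operator $(1+\lambda)\E-\lambda\,\mathrm{Id}$ has
eigenvalues $1$ and $-\lambda$, and its diagonal entry at each letter is
$(1+\lambda)p-\lambda=0$. So the tensor product of these operators has entry
zero at any two words that share a letter. For intersecting $F$ this gives
\begin{equation}\label{eq:hoffman}
\sum_k(-\lambda)^kW_k(f)=0 .
\end{equation}

\subsection{A lower bound on the density}

\begin{lem}\label{lem:moment}
Let $F$ be increasing and intersecting, and let $\kappa=1/p-2$. Then
\[
\kappa^2z(F)\le p+\Big(\frac{\kappa^2}{2}-1\Big)\mu(F).
\]
Consequently, if $z(F)>p^2$, then $\mu(F)>\frac87p^2$ when $p=1/5$, and
$\mu(F)>\frac{10}7p^2$ when $p\le1/6$.
\end{lem}

\begin{proof}
Write $\mu=\mu(F)$, $z=z(F)$ and $W_k=W_k(f)$. We may assume $\mu>0$. In
\eqref{eq:hoffman}, bound $(-\lambda)^k$ below by $-\lambda^3$ for $k\ge3$, use
$\sum_kW_k=\mu$, and divide by $\lambda^2(1+\lambda)$. The result is
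\begin{equation}\label{eq:low}
\kappa W_1\ge(\kappa^2+\kappa+1)\mu^2-p\mu+W_2 .
\end{equation}

Next we bound $W_1$ from above. Let $f_i=\E[f\mid x_i]-\mu$ and
$v_i=\E f_i^2$. As $F$ is increasing, the maximum $b_i$ of $f_i$ is attained
at a letter $\ell$. So $b_i=(\mu-z_\ell)/\lambda\le(\mu-z)/\lambda$. Also
$v_i\ge\lambda b_i^2$, because $f_i$ has mean zero and equals $b_i$ on an
event of probability $p$. If $v_i>0$, then expanding
$\E[(b_i-f_i)(f_i+v_i/b_i)^2]\ge0$ gives
\[
\E f_i^3\le v_i(b_i-v_i/b_i)\le(1-\lambda)b_iv_i\le\kappa(\mu-z)v_i .
\]
Let $L=\sum_if_i$. The function $\sum_{i\ne j}f_if_j$ has pure degree two and
squared norm at most $2W_1^2$. By the Cauchy--Schwarz inequality, used twice,
\[
\frac{W_1^2}{\mu}=\frac{(\E fL)^2}{\mu}\le\E fL^2
\le\mu W_1+\sum_i\E f_i^3+W_1\sqrt{2W_2}.
\]
Since $\mu\ge z$, it follows, also when $W_1=0$, that
\[
\frac{W_1}{\mu}\le\mu+\kappa(\mu-z)+\sqrt{2W_2}
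\le\mu+\kappa(\mu-z)+\frac{W_2}{\kappa\mu}+\frac{\kappa\mu}{2}.
\]
When this is substituted in \eqref{eq:low}, the terms in $W_2$ cancel and the
stated inequality remains. If $z>p^2$ and $\kappa\ge3$, it gives
$\mu>2\big(1-\frac{\kappa}{\kappa^2-2}\big)p^2$.
\end{proof}

\subsection{Growth in the bias}

Define
\[
Q(y):=(3-p)y+\frac{1-3p}{p^2}\,y^2 .
\]

\begin{lem}\label{lem:growth}
Let $F$ be increasing and intersecting, and write $\mu=\mu(F)$, $z=z(F)$ and
$z_\ell=z_\ell(F)$.
\begin{enumerate}
\item[(a)] We have $Q(\mu)\le q\big(p+(\mu-z)/p\big)\mu'$.
\item[(b)] If $\mu(F\mid m,\bar\ell)\le\tau$ for every letter $m\ne\ell$, then
$Q(z_\ell)\le(pq+\tau-z_\ell)z_\ell'$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c_k=(-\lambda)^{k-2}+k(1+\lambda)-3-2\lambda$. Then
\[
c_0=\frac{1-3p}{p^2q},\qquad c_1=-\frac1{pq},\qquad c_2=c_3=0,\qquad
c_k\ge0\quad(k\ge4).
\]
Note also that $1+\lambda=1/q$ and $3+2\lambda=(3-p)/q$.

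(a) By \eqref{eq:russo} and \eqref{eq:hoffman},
\[
c_0\mu^2+c_1W_1(f)\le\sum_kc_kW_k(f)\le p\mu'-(3+2\lambda)\mu .
\]
Since $p(\mu(F\mid m)-\mu)=q(\mu-z_m)$, equation \eqref{eq:W1} gives
$W_1(f)\le q(\mu-z)\mu'$. This proves (a).

(b) Let $\ell\in\Sigma_1$, and condition on $\bar\ell$. The state $s$ of the
first coordinate now equals each remaining letter with probability $\lambda$.
Let $f_s$ be the indicator of the fiber over $s$, and put
\[
g=\E_sf_s,\qquad H_k=\E_sW_k(f_s-g),\qquad
R=\sum_{m\in\Sigma_1\setminus\{\ell\}}N_m(f),\qquad
S=\sum_{m\notin\Sigma_1}N_m(g).
\]
As $\lambda'=1/q^2$, we have $z_\ell'=S+R/q^2$. Also $W_0(g)=z_\ell^2$ and
$\sum_k(W_k(g)+H_k)=z_\ell$. The arguments for
\eqref{eq:W1}--\eqref{eq:hoffman}, with $\lambda$ in place of $p$ in the first
coordinate, give
\begin{gather}
W_1(g)\le p(\tau-z_\ell)S,\qquad H_0\le\lambda(\tau-z_\ell)R,\label{eq:s1}\\
\sum_kk\big(W_k(g)+H_k\big)\le pqS,\qquad\sum_kH_k\le\lambda(1-\lambda)R,
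\label{eq:s2}\\
\sum_k(-\lambda)^k\Big(W_k(g)-\frac{\lambda}{1-\lambda}H_k\Big)=0.\label{eq:s3}
\end{gather}
Define
\[
d_k=\frac{(-\lambda)^{k-1}}{1-\lambda}
+\Big(k+\frac1{1-\lambda}\Big)(1+\lambda)-3-2\lambda .
\]
By \eqref{eq:s2} and \eqref{eq:s3},
\begin{equation}\label{eq:s4}
\sum_k\big(c_kW_k(g)+d_kH_k\big)\le pS+\frac{\lambda R}{q}-(3+2\lambda)z_\ell
=pz_\ell'-(3+2\lambda)z_\ell .
\end{equation}
We have
$(1-\lambda)d_k=(-\lambda)^{k-1}+k(1-\lambda^2)-2+2\lambda+2\lambda^2$. This
equals $2\lambda+\lambda^2$ for $k=1$, and is at least $\lambda$ for $k\ge2$.
For $k=0$,
\[
-\lambda d_0=\frac{1+2\lambda-2\lambda^2-2\lambda^3}{1-\lambda}
\le\frac{1+2\lambda-2\lambda^3-\lambda^4}{1-\lambda}=\frac1{q^3}.
\]
So by \eqref{eq:s1}, the left side of \eqref{eq:s4} is at least
\[
c_0z_\ell^2-\frac{W_1(g)}{pq}-\frac{H_0}{\lambda q^3}
\ge c_0z_\ell^2-\frac{\tau-z_\ell}{q}\Big(S+\frac R{q^2}\Big)
=c_0z_\ell^2-\frac{\tau-z_\ell}{q}\,z_\ell' .
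\]
Multiplying by $q$ proves (b).
\end{proof}

\section{Independent set stability results}\label{sec:stab}

Starting from a counterexample to Theorem~\ref{thm:main}, we alternately narrow
the family and raise $p$. We end with an intersecting family $F$ of width at
most two. For such a family $\mu_{1/2}$ is defined, and
\begin{equation}\label{eq:half}
\mu_{1/2}(F)\le1/2 .
\end{equation}
Indeed, exchanging the two states of probability $1/2$ in every coordinate
preserves the measure and sends each word to a word sharing no letter with it.
We will contradict \eqref{eq:half}.

\subsection{Comparison curves}

For polynomials $u,w$ in $p$, define
\begin{align*}
U&:=u\big(3-p+(1-3p)u\big)-(1+2pq-pu)(2u+pu')\\
&\phantom{:}=qu(1-4p+u)-pu'(1+2pq-pu),\\
V&:=w\big(3-p+(1-3p)w\big)-q(1+w-u)(2w+pw').
\end{align*}

\begin{lem}\label{lem:compare}
Let $F$ be increasing and intersecting, of width at most $k$, where $k\ge2$.
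Let $P=[\frac1{k+1},\frac1k]\setminus\{\frac12\}$. Suppose that $U>0$ and
$p(4-3p)<u<2$ on $P$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $u>1$ on $P$, except possibly at its left endpoint;
\item[(ii)] $k=4$, and $F$ is not near a majority at $p=1/5$.
\end{enumerate}
If $z(F)>p^2u$ at the left endpoint of $P$, then this holds throughout $P$. If
in addition $V>0$ on $P$ and $\mu(F)>p^2w$ at the left endpoint, then this too
holds throughout $P$.
\end{lem}

\begin{proof}
Suppose that the first assertion fails. Let $p\in P$ be the first point at
which $z(F)=p^2u$, and let $\ell$ attain the minimum there. Then
$z_\ell'\le p(2u+pu')$. By the choice of $\ell$, every other letter $m$ has
$\mu(F\mid m,\bar\ell)\le\mu(F\mid\ell,\bar m)$. Under either (i) or (ii), the
conclusion of Lemma~\ref{lem:pair} is false at $p$, so
$\mu(F\mid m,\bar\ell)\le\tau$. Since $pq+\tau-z_\ell=p(1+2pq-pu)>0$,
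Lemma~\ref{lem:growth}(b) gives $U\le0$, a contradiction.

Similarly, at the first point where $\mu(F)=p^2w$, we would have
$0\le\mu'\le p(2w+pw')$ and $0\le\mu-z\le p^2(w-u)$. Then
Lemma~\ref{lem:growth}(a) gives $V\le0$.
\end{proof}

We use three pairs of curves. Each is written in a parameter $r\in[-1,1]$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 &p&\text{interval}&u&w\\\hline
\mathrm{I}&(4+r)/15&[\frac15,\frac13]&1.132+0.202r-0.016r^2&1.562+0.350r-0.070r^2\\
\mathrm{II}&(5+r)/12&[\frac13,\frac12]&1.375+0.122r-0.025r^2&1.985+0.082r-0.061r^2\\
\mathrm{III}&(3+r)/8&[\frac14,\frac12]&1.257+0.196r-0.061r^2&1.990+0.126r-0.114r^2
\end{array}
\]
The following is verified in Appendix~\ref{app:ineq}.

\begin{claim}\label{claim:curves}
For each pair, on its interval, $u$ is strictly increasing, $p(4-3p)<u<2$,
$U>0$ and $V>0$.
\end{claim}

\subsection{Proof of Theorem~\ref{thm:main}}

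Narrowing at $p=1/5$ may push $z$ below $p^2$. The next claim lets us use
alternative (ii) of Lemma~\ref{lem:compare} at that stage.

\begin{claim}\label{claim:five}
Let $p=1/5$. Let $F$ be increasing and intersecting, of width at most five,
with $z(F)>p^2$. Then narrowing $F$ gives a family $G$ that is not near a
majority and satisfies $\mu(G)>\frac87p^2$ and $z(G)>\frac{32}{35}p^2$.
\end{claim}

\begin{proof}
By Lemmas~\ref{lem:moment} and~\ref{lem:reduce}, the two inequalities hold for
$G$ and for every intermediate family.

The family $F$ is not near a majority. Otherwise \eqref{eq:cells} would give
$e_i<(8+16)/64=3/8$ for each $i$. Then $\mu(F\mid\ell_1,\bar\ell_2)$ and
$\mu(F\mid\bar\ell_1,\ell_2)$ would exceed $\frac58p=\frac18>\tau$, contrary to
Lemma~\ref{lem:pair}.

Suppose that some application of Lemma~\ref{lem:reduce} produces a family $F'$
near a majority, and consider the first one. Let $\ell_1,\ell_2,\ell_3$ be the
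three letters, and put $z_i=z_{\ell_i}(F')$. Then
\[
0.0365<\tfrac{32}{35}p^2<z_i\le p^2+\frac{1-p^2}{64}=0.055 .
\]
The words of $F'$ that miss at least two of the three letters have measure at
most $1/64$. Hence $q(z_1+z_2+z_3)\le\mu(F')+2/64$, and for each $i$,
\[
q\mu(F')\ge0.64\,(z_i+0.073)-0.025>0.64z_i+0.02>z_i .
\]
By Lemma~\ref{lem:reduce}(a), none of the three letters is affected. By
Lemma~\ref{lem:reduce}(b), the previous family was already near a majority, a
contradiction. The final increasing closure only enlarges the family, so $G$ is
not near a majority either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:main} fails, so that $z(I)>p^2$ at $p=1/t$.

\emph{Case 1: $t\ge5$.} Let $k\ge6$, and let $F$ be an increasing intersecting
family of width at most $k$ with $z(F)>p^2$ at $p=1/k$. By
Lemma~\ref{lem:moment}, $q\mu(F)>\frac56\cdot\frac{10}7p^2>p^2$. So by
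\eqref{eq:narrow}, narrowing preserves the inequality $z>p^2$.
Lemma~\ref{lem:compare}, with $u$ a constant slightly greater than $1$, carries
this inequality to $p=1/(k-1)$. Starting from $I$ and repeating, we obtain a
family to which Claim~\ref{claim:five} applies.

That claim gives a family of width at most four which, at $p=1/5$, is not near
a majority and has
\[
z>0.914p^2,\qquad\mu>1.142p^2 .
\]
These constants are the initial values of pair I. By Lemma~\ref{lem:compare}
with alternative (ii), the bounds $z>p^2u$ and $\mu>p^2w$ hold at $p=1/4$.
There $u=1.0805$ and $w=1.470125$. Since $u<\frac34w$, both bounds survive
narrowing at $p=1/4$. Since $u>1$ from this point on, alternative (i) carries
them to $p=1/3$, where $u=1.318$ and $w=1.842$.

Narrowing at $p=1/3$ gives a family of width at most two with
\[
z>\tfrac23\cdot1.842p^2=1.228p^2,\qquad\mu>1.842p^2 .
\]
These constants are the initial values of pair II. By Lemma~\ref{lem:compare}
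and continuity, $\mu_{1/2}\ge2.006/4$, contradicting \eqref{eq:half}.

\emph{Case 2: $t=4$ and $\mu(I)>7/64$.} We use pair III. At $p=1/4$ it has
$u=1$ and $w=7/4$, so $z>p^2u$ and $\mu>p^2w$. These bounds survive narrowing
at $p=1/4$, and Lemma~\ref{lem:compare} carries them to $p=1/3$. There
$u<1.19$ and $w>1.93$, so they survive narrowing again. A last application of
Lemma~\ref{lem:compare} gives $\mu_{1/2}\ge2.002/4$, contradicting
\eqref{eq:half}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}
Let $p=1/t$. Let $I$ be independent with $\mu(I)\ge p(1-\epsilon)$, and put
$\delta=\delta(I)$. Then $\delta\le p^2q$. For $t\ge4$ this is
Theorem~\ref{thm:main}. For $t=3$ we have $\mu(I)>7/27=\tau$, and it follows
from Lemma~\ref{lem:cross}(b) with $A=B=I$.

We may assume that $J=\{x:x_1=1\}$ is a nearest dictator. Let
$S\subseteq[t]^{n-1}$ be the projection of $I\setminus J$ to the last $n-1$
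coordinates. Then $\mu(S)\ge\delta/q$, and $I$ is disjoint from
$\{1\}\times\partial S$. Hence
\begin{equation}\label{eq:trade}
\mu(I)\le p\big(1-\Phi_{n-1}(\delta/q)\big)+\delta ,
\end{equation}
and so $\Phi_{n-1}(\delta/q)-t\delta\le\epsilon$. This proves the upper bound
on $D_{t,n}(\epsilon)$.

For the lower bound, it suffices to attain equality in \eqref{eq:trade} for
each $\delta\in t^{-n}\mathbb Z\cap[0,p^2q]$. Put $\nu=\delta/q\le p^2$. Choose
$S_0\subseteq[t]^{n-3}$ attaining $\Phi_{n-3}(t^2\nu)$, where $K_t^0$ is a
single vertex with a loop. Let $S=\{(1,1)\}\times S_0$. Then $S$ is
independent, $\mu(S)\ge\nu$, and by \eqref{eq:profile},
\[
\mu(\partial S)=q^2\Phi_{n-3}(t^2\nu)=\Phi_{n-1}(\nu).
\]
Let $I$ consist of $\{1\}\times([t]^{n-1}\setminus\partial S)$ together with
any $\delta t^n$ points of $\{2,\dots,t\}\times S$. This set is independent,
attains equality in \eqref{eq:trade}, and has $\mu(I\setminus J)=\delta$. It
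contains both $\{x:x_1=x_2=1\}$ and $\{x:x_1=x_3=1\}$. Every dictator other
than $J$ misses a part of measure at least $p^2q\ge\delta$ of one of these two
sets. Thus $\delta(I)=\delta$.

The last assertion follows from $\Phi_{n-1}(p^2)-pq=q^2-pq=\epsilon_t$.
\end{proof}

\appendix

\section{Proofs of algebraic inequalities}\label{app:ineq}

\begin{proof}[Proof of Claim~\ref{claim:curves}]
The coefficients show that each $u$ is strictly increasing and less than $2$.
The function $p(4-3p)$ is increasing. At
$p=\frac14,\frac13,\frac5{12},\frac12$ it equals
$\frac{13}{16},1,\frac{55}{48},\frac54$. For pair I we have
$u(\frac15)>\frac{13}{16}$ and $u(\frac14)>1$. For pairs II and III we have
$u(\frac13)>\frac{55}{48}$ and $u(\frac5{12})>\frac54$, and for pair III also
$u(\frac14)=1$. Hence $u>p(4-3p)$ throughout.

Write $p=(a+r)/b$, so that $p\frac{d}{dp}=(a+r)\frac{d}{dr}$. Each of $b^2U$
and $bV$ is a polynomial $\sum_{j=0}^5\gamma_jr^j$, with the following exact
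coefficients.
\[
\begin{array}{cc|rrrrrr}
&&\gamma_0&\gamma_1&\gamma_2&\gamma_3&\gamma_4&\gamma_5\\\hline
\mathrm{I}&225U&0.958320&-0.595360&2.162300&-0.015200&-0.072800&0.003840\\
&15V&0.199012&0.145216&0.875448&0.386264&-0.072520&0.000420\\
\mathrm{II}&144U&1.597500&0.084700&1.145336&-0.303400&-0.034100&0.007500\\
&12V&0.351725&0.140185&0.747198&0.101342&-0.019775&-0.002379\\
\mathrm{III}&64U&0.528744&0.215688&1.767984&-0.234320&-0.077592&0.029768\\
&8V&0.067830&0.003424&0.577056&0.215768&0.000486&-0.014820
\end{array}
\]
In every row, $\gamma_0>|\gamma_1|$ and
$\gamma_2>|\gamma_3|+|\gamma_4|+|\gamma_5|$. So all six polynomials are
positive on $[-1,1]$.
\end{proof}

\section{The cases $t=3$ and $t=4$}\label{app:small}

The following example is Huang's \cite{Hua19}, moved to $K_3^n$.

\begin{claim}
For $n\ge6$, some independent set $I$ of $K_3^n$ has $\mu(I)=17/81$ and
$\delta(I)=62/729>2/27$.
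\end{claim}

\begin{proof}
The ten triples of the $2$-$(6,3,2)$ design intersect pairwise, and each point
lies in five of them. Let $I$ consist of the words $x$ for which
$\{i\le6:x_i=1\}$ is one of these triples or has at least four elements. Then
$I$ is independent, and $\mu(I)=(80+60+12+1)/729=17/81$. For $i\le6$, the part
of $I$ with $x_i\ne1$ has measure $(40+20+2)/729$. Every other dictator
contains at most a third of $I$, and so misses measure at least $102/729$.
\end{proof}

\begin{claim}
For $t\ge4$, every independent set $I$ of $K_t^n$ has $\delta(I)\le1/t^2$.
\end{claim}

\begin{proof}
Zhang \cite[Theorem 1.4]{Zha26} proved that if $k\ge2$ and
$N\ge\max(4k,6000)$, then in any intersecting family of $k$-subsets of $[N]$
some point is avoided by at most $\binom{N-3}{k-2}$ members. Take $N=tk$, apply
this to the $k$-sets whose trace on the letters lies in $I^\circ$, and let
$k\to\infty$. At $p=1/t$ we get $z(I^\circ)\le p^2$ or $\mu(I^\circ)\le p^2$.
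In either case \eqref{eq:split} gives $\delta(I)\le p^2$.
\end{proof}

\end{document}
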